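\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\Ber}{\mathrm{Ber}\,}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Completeness of the integral invariants of the superdiffeomorphism
group and the supergravity action in the superspace}\\[1cm]
{\bf Abstract}
\end{center}
The higher parameters of the superdiffeomorphism group are identified with
unconstrained one-forms. With their help it is proved that, for self-dual spinor
representations, every polynomial covariant superspace action is equivalent to
an integral invariant built from the Cartan $\Omega$-forms with constant
coefficients. Such an invariant is constructed for $D=11$ and for $D=4$, $N=1$
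supergravity. It involves finitely many unconstrained superfields, yields all
the superspace constraints as equations of motion, and has no additional
degrees of freedom.

\section{Introduction}

Gravity was obtained in \cite{BO} as a nonlinear realization of the
diffeomorphism group, and $N=1$ supergravity was treated in the same spirit in
\cite{IN}. Pashnev \cite{P} realized the whole diffeomorphism group of an
arbitrary superspace. He found the supervielbein and the connection among its
parameters, and used the Bernstein--Leites integral \cite{BL} to turn the
Cartan forms into invariants. Two questions were left open: what the higher
parameters mean, and whether one of these invariants is an action for
supergravity.

In later work on the bosonic group the higher parameters were removed by the
inverse Higgs effect \cite{IO,K}, or were tentatively related to higher spin
connections \cite{BK}. As for supergravity, the action of \cite{WZ} needs
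torsion constraints, which are imposed by hand or solved in terms of
prepotentials \cite{SG}. For the eleven-dimensional theory \cite{CJS} the
constraints already contain the field equations \cite{CF}. The action of
\cite{C} uses a pure spinor superfield, that is, infinitely many ordinary
superfields. The group manifold action \cite{DF,CDF} becomes a superspace
integral after multiplication by a picture changing operator \cite{CCG,EHN}.
As Grassi \cite{G} has stressed, in $D=11$ its variation gives only the product
of the superspace equations with this operator, which has a kernel. We know of
no action for finitely many unconstrained superfields on the $(11|32)$
superspace from which the constraints follow.

Here we answer both questions. Section 2 shows that the higher parameters are
unconstrained one-forms. Section 3 shows that the invariants of \cite{P},
despite their very special form, exhaust all polynomial covariant actions up to
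auxiliary and pure gauge fields (Theorem 1). Sections 4 and 5 give a polynomial
action whose equations of motion are the supergravity constraints (Theorem 2).

The action combines several known ideas. Space-time is a variable surface in
the superspace, as in \cite{CDF,BSV}. We describe it as the zero set of a
spinor superfield $\chi$, which is a Goldstone fermion in the sense of
\cite{VA} and is pure gauge, like the auxiliary scalar of \cite{PST}. A picture
changing operator built from an odd Euler vector field appears in \cite{G}, and
recursion along such a field is the normal coordinate method \cite{M,T}. The
new step is to make this vector field dynamical and to impose by multipliers
only the components of the constraints along it. These components turn out to
be independent variables, so the multipliers do not propagate.

\section{Differential $\Omega$-forms and the higher parameters}

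We work in a superspace with coordinates $x^M=(x^m,\theta^\mu)$, of which
$D\geq3$ are bosonic and $n\geq1$ are grassmann. Its tangent space is
$V=V_0\oplus S$, with indices $A=(a,\alpha)$. Here $V_0$ is the vector
representation of $H=Spin(D-1,1)$, and $S$ is a sum of real spinor
representations. We assume that $S$ is self-dual, that is, has an invariant
nondegenerate bilinear form. This holds for Majorana spinors in $D=4$ and
$D=11$. Fields have the usual statistics and take values in an auxiliary
Grassmann algebra. Variations have compact support, and wedge signs are
omitted.

The algebra of the superdiffeomorphism group is the sum of the spaces $W_k$,
$k\geq-1$, of vector fields $X^A(y)\,\partial/\partial y^A$ whose coefficients
have degree $k+1$ in auxiliary variables $y^A$. Following \cite{P}, we write
\begin{equation}
g=e^{ix^MP_M}e^{iu_1}e^{iu_2}\cdots h,\qquad
\Omega=g^{-1}dg=\sum_{k\geq-1}\Omega_k ,
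\end{equation}
where $u_k\in W_k$ and $h\in GL(V)$ are superfields. The form $\Omega_{-1}$ is
the supervielbein $E^A$, which is equivalent to $h$, and $u_1$ is the
Christoffel symbol. The higher parameters are $u_2,u_3,\dots$. The Lorentz
group acts by right gauge transformations.

The parameter $u_{k+1}$ enters $\Omega_k$ only through its commutator with the
translations, and the later parameters do not enter at all. With
$\hat u=h^{-1}uh$ and a constant $c\neq0$,
\begin{equation}\label{tri}
\Omega_k=c\,E^B\frac{\partial\hat u_{k+1}}{\partial y^B}
+(\mbox{terms with }h,u_1,\dots,u_k\mbox{ and their differentials}).
\end{equation}
Let us lower the index $A$ with the invariant form on $V$ and define
\begin{equation}
a_m=y^A(\Omega_{m-2})_A ,\qquad m\geq3 .
\end{equation}
This one-form takes values in the space $Sym^m$ of polynomials of degree $m$
in $y$, that is, in graded symmetric tensors of rank $m$.

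Write $\hat u$ for $\hat u_{m-1}$, whose components $\hat u_A$ have degree $m$.
Its contribution to $a_m$ is $c\,E^Bp_B$, where
$p_B=\partial_B(y^A\hat u_A)-\hat u_B$. Euler's identity gives
$y^Bp_B=m\,y^A\hat u_A$, and therefore
\begin{equation}
\hat u_B=\frac1m\,\partial_B(y^Ap_A)-p_B .
\end{equation}
Substitution shows that this formula gives a solution for every $p_B$ of degree
$m$. Together with \p{tri} it proves the following.

\medskip\noindent{\bf Lemma.} {\it The passage from $(h,u_1,u_2,u_3,\dots)$ to
$(E,u_1,a_3,a_4,\dots)$ is an invertible triangular change of variables. Thus
the higher parameter $u_{m-1}$ is equivalent to an unconstrained one-form with
values in $Sym^m$.}
\medskip

Multiplication by $\eta_{ab}y^ay^b$ embeds $Sym^m$ into $Sym^{m+2}$. Hence each
of the representations $1$, $S$ and $V_0\otimes S$ occurs in $Sym^m$ for
infinitely many $m$. Projecting onto them, we find among the Cartan forms any
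number of independent unconstrained one-forms in these three representations.
We call them {\it free forms}.

Let $\varpi$ be the projection of $\Omega_0$ onto the Lorentz algebra along an
invariant complement. It is a Lorentz connection which depends only on $E$ and
$u_1$. The remaining Cartan forms are Lorentz tensors, and we denote by $\cP$
the exterior algebra which they generate. By the Maurer--Cartan equation, $\cP$
contains the curvature of $\varpi$ and is closed under its covariant
differential $\nabla$. In particular, it contains the torsion $T^A=\nabla E^A$.

\section{Completeness of the integral invariants}

The invariants of \cite{P} are
\begin{equation}\label{inv}
\begin{split}
I[F]&=\int d^Dx\,d^n\theta\;\Ber E\,\langle F\rangle ,\\
\Ber E\,\langle F\rangle&=\int d\zeta\,dC\;F(\Omega,C)\,e^{iE^AC_A}.
\end{split}
\end{equation}
Here the variables $\zeta^M$ replace $dx^M$ in all forms, the $C_a$ anticommute
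and the $C_\alpha$ commute. We take $F$ to be an $H$-invariant polynomial in
$C$ with coefficients in $\cP$. For a $k$-form $f$, the bracket
$\langle f\,C_{A_1}\cdots C_{A_k}\rangle$ is the frame component
$f_{|A_1\dots A_k}$, up to a nonzero numerical factor \cite{P}. It vanishes if
the number of $C$'s differs from $k$. So $\langle F\rangle$ is only a linear
combination of graded minors of the matrix of components of the Cartan forms.

We shall need one identity. If $F$ has degree $q$ in the $C_\beta$, then
\begin{equation}\label{euler}
\langle\, iE^\beta C_\beta\,F\rangle=-(n+q)\,\langle F\rangle .
\end{equation}
Indeed, replace $E^\beta C_\beta$ by $tE^\beta C_\beta$ in the exponent.
Rescaling $C_\beta$ shows that the integral is proportional to $t^{-n-q}$, and
differentiation at $t=1$ gives \p{euler}.

Two actions are called {\it equivalent} if they are related by a chain of the
following operations:
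\begin{itemize}
\item[(a)] an invertible local change of variables, which need only be defined
near the locus where the constraints imposed by Lagrange multipliers hold;
\item[(b)] adding or removing pure gauge fields, on which the action does not
depend;
\item[(c)] adding or removing a pair of fields $\lambda,z$ which enter only
through a term $\lambda z$.
\end{itemize}
Equivalent actions have the same solutions, up to the fields in (b). If a
term $\lambda z$ is present, any other term which contains $z$ or its
derivatives, but not $\lambda$, can be absorbed into a shift of $\lambda$.

\medskip\noindent{\bf Theorem 1.} {\it Let $L$ be an $H$-invariant polynomial
in finitely many tensor and spinor superfields, in the torsion and curvature of
a supervielbein $E$ and a Lorentz connection $\omega$, and in their covariant
derivatives. Then $\int d^Dx\,d^n\theta\,\Ber E\;L$ is equivalent to $I[F]$ for
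some $H$-invariant polynomial $F(\Omega,C)$ with constant coefficients.}
\medskip

{\it Step 1. Zero-forms.} Let $U$ be a representation of $H$. Suppose that we
have independent unconstrained one-forms $a^{c\beta}$, $\tilde a$ with values
in $U$, and $b^\beta_c$, $\tilde b^c_\beta$ with values in $U^*$, in addition
to the indices shown. Consider the expression, of Fierz--Pauli type,
\begin{equation}
F_U=b_c^\beta C_\beta\,\big(a^{c\gamma}C_\gamma+\tilde a\,C^c\big)
+\tilde b^c_\beta C_c\;a^{d\beta}C_d .
\end{equation}
Its bracket is proportional to
\begin{multline}\label{FU}
b^\beta_{c|\gamma}\Big[a^{c\gamma}{}_{|\beta}+\delta^\gamma_\beta
\big(a^{c\epsilon}{}_{|\epsilon}+\kappa_1\eta^{cd}\tilde a_{|d}\big)\Big]
+\kappa_2\,\eta^{cd}b^\beta_{c|d}\Big[\tilde a_{|\beta}\Big]\\
+\kappa_3\,\tilde b^c_{\beta|d}\Big[a^{d\beta}{}_{|c}
-\delta^d_c\,a^{e\beta}{}_{|e}\Big],
\end{multline}
with nonzero numbers $\kappa_i$. Denote the three square brackets by $z$, and
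put $v^c=\frac1n\,a^{c\beta}{}_{|\beta}$.

The quantities $(v,z)$ are linear coordinates on the components of $a$ and
$\tilde a$. Indeed, the last bracket determines $a^{d\beta}{}_{|c}$, because
$D\neq1$. Given $v$, the trace of the first bracket determines
$\tilde a_{|d}$, and the rest of it determines $a^{c\gamma}{}_{|\beta}$. The
coefficients of $z$ in \p{FU} are independent components of $b$ and $\tilde b$.
So \p{FU} is a term $\lambda z$, and it leaves one unconstrained zero-form $v$
with values in $U\otimes V_0$.

Modulo $z$ and its derivatives,
\begin{equation}\label{v}
v^cE^\beta=a^{c\beta},\qquad
\nabla v^c\,E^\beta=\nabla a^{c\beta}\mp v^cT^\beta ,
\end{equation}
where the sign depends on the parity of $v$. Suppose that a term of $F$
contains $v$ or $\nabla v$ as a factor. Multiplying it by $E^\beta C_\beta$
changes its bracket only by a nonzero number, according to \p{euler}. We may
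then use \p{v} to trade that factor for the right hand side contracted with
$C_\beta$. In this way we remove first all factors $\nabla v$ and then all
factors $v$. The procedure is $H$-covariant, and the error is absorbed into
$\lambda$. Hence, {\it once $F_U$ is included in $F$, the other terms of $F$
may depend polynomially on $v$ and $\nabla v$.}

{\it Step 2. Arbitrary representations.} For trivial $U$, the forms required in
Step 1 take values in $1$ and in $V_0\otimes S\simeq V_0\otimes S^*$. They can
be chosen among the free forms. This gives any number of vector zero-forms. Take
$D$ of them, $\ell_i$, and add to $F$ the term
\begin{equation}\label{frame}
\sum_{i\leq j}(\ell_i\cdot\ell_j-\eta_{ij})\,b^{ij\beta}C_\beta ,
\end{equation}
with new $S$-valued free forms $b^{ij}$. The traces $b^{ij\beta}{}_{|\beta}$
are multipliers which make $\ell_i$ an orthonormal frame.

Every finite-dimensional representation $U'$ of $H$ is a direct summand of a
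sum of representations $V_0^{\otimes p}$ and $V_0^{\otimes p}\otimes S$. For
tensor representations this is standard. For spinor ones it follows from
$U'\subset(U'\otimes S^*)\otimes S$. Let $\Pi$ be the invariant projection onto
$U'$, and take new free forms $a^{i_1\dots i_p}$ with values in $1$ or $S$.
Since $\ell$ is a frame, the sum in
\begin{equation}\label{comp}
\Pi\Big(\sum\ell_{i_1}\otimes\dots\otimes\ell_{i_p}\otimes a^{i_1\dots i_p}\Big)
\end{equation}
is an invertible linear function of these forms. So \p{comp} is an
unconstrained $U'$-valued one-form, and the part annihilated by $\Pi$ is pure
gauge.

We can now repeat Step 1 for any $U$, using the forms \p{comp}. These forms and
their differentials are polynomials in $\ell$ and $\nabla\ell$ with
coefficients in $\cP$. A second application of \p{v} removes $\ell$ and
$\nabla\ell$ from them. Taking $U=U''\otimes V_0$ and the trace of $v$ over
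$V_0\otimes V_0$, we obtain an unconstrained zero-form in any prescribed
representation $U''$. When \p{comp} are used as variables, $\ell$ occurs only in
\p{frame}. Its Gram matrix is then removed by (c), and the remaining Lorentz
matrix by (b).

{\it Step 3. The action.} Write $\omega=\varpi+E^B\tau_B$, where $\tau$ is one
more tensor superfield. The action is now expressed through $E$, $\varpi$ and
zero-forms $\phi$. This is an operation of type (a) and (b), since the action
does not depend on $u_1$ at fixed $E$ and $\omega$.

Next introduce a new zero-form for the torsion, for the curvature $R$ of
$\varpi$, and for each successive covariant derivative in $L$. Impose their
definitions with multipliers $\lambda$. The Lagrangian becomes a polynomial in
zero-forms, plus terms proportional to
\begin{equation}
\langle\lambda^B\,\nabla\phi\,C_B\rangle,\qquad
\langle\lambda^{BC}_A\,T^A\,C_BC_C\rangle,\qquad
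\langle\lambda^{BC}_{ab}\,R^{ab}\,C_BC_C\rangle .
\end{equation}
Here $T$ and $R$ belong to $\cP$. All the zero-forms, including $\lambda$, are
supplied by Step 2 and are eliminated from $F$ by \p{v}. Only finitely many
free forms have been used, and the others drop out of $I[F]$. This proves
Theorem 1.

\section{Supergravity action in the superspace}

Let $(D,n)=(11,32)$ and put $\psi^\alpha=E^\alpha$. The fields of supergravity
are the superforms $\varphi^i=(E^a,\psi^\alpha,\omega^{ab},A)$, where $A$ is a
three-form. From now on $\nabla$ and $R^{ab}$ refer to $\omega$. The curvatures
$\cR^i$ are
\begin{equation}\label{curv}
\begin{split}
\cR^a&=\nabla E^a-\bar\psi\Gamma^a\psi,\\
\cR^\alpha&=\nabla\psi^\alpha-(t_a(G)\psi)^\alpha E^a,\\
\cR^{ab}&=R^{ab}-\bar s^{ab}_c(\rho)\,\psi\,E^c-\bar\psi\,k^{ab}(G)\,\psi,\\
\cR&=dA-\tfrac12\,\bar\psi\Gamma_{ab}\psi\,E^aE^b .
\end{split}
\end{equation}
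The superspace constraints \cite{CF} read
\begin{equation}\label{con}
\begin{split}
\cR^a&=0,\qquad\quad\ \ \cR^\alpha=\tfrac12\rho^\alpha_{ab}E^aE^b,\\
\cR^{ab}&=\tfrac12r^{ab}_{cd}E^cE^d,\qquad
\cR=\tfrac1{4!}G_{abcd}E^aE^bE^cE^d .
\end{split}
\end{equation}
The quantities $t$, $s$, $k$ are the standard linear functions of $G$ and
$\rho$ built from $\Gamma$-matrices. They are given, in another normalization,
in Eqs.~(4)--(6) of \cite{T}. Their coefficients will play no role.

We use three published facts about this theory.
\begin{itemize}
\item[(R1)] There is a first order Lagrangian $D$-form $\cL$ \cite{DF}. It is a
Lorentz invariant polynomial in $E^a$, $\psi$, $A$, their covariant
differentials, $R^{ab}$ and an auxiliary tensor $G_{abcd}$. On ordinary
space-time the equation for $G$ sets it equal to the components of $\cR$. After
this substitution the field equations are $\cR^a=0$ and the equations of
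\cite{CJS}.
\item[(R2)] Forms on the surface $\theta=0$ satisfy these field equations if
and only if they are the pull-backs of a solution of \p{con}. This is the
rheonomy property \cite{CF,CDF,T,GSS}.
\item[(R3)] For solutions of \p{con}, the gauge transformations of the
superspace induce on the pull-backs the gauge transformations of the component
theory. Displacements in the odd directions induce local supersymmetry
\cite{CDF}.
\end{itemize}
For $N=1$ supergravity with $(D,n)=(4,4)$ one omits $A$, $\cR$ and $G$
everywhere and takes the Lagrangian of \cite{DZ}. The same facts hold in that
case \cite{CDF}, and all that follows applies to both theories.

We add an anticommuting spinor superfield $\chi^\alpha$ and a commuting matrix
superfield ${N_\alpha}^\beta$. With the frame $E_A$ dual to $E^A$, we form the
vector fields
\begin{equation}
\hat E_a=E_a-\nabla_a\chi^\alpha\,{N_\alpha}^\beta E_\beta,\qquad
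\nu=\chi^\alpha{N_\alpha}^\beta E_\beta .
\end{equation}
The constraints \p{con} are not assumed. In \p{curv} and in $\cL$ we {\it define}
\begin{equation}\label{Grho}
G_{abcd}=\cR(\hat E_a,\hat E_b,\hat E_c,\hat E_d),\qquad
\rho^\alpha_{ab}=\cR^\alpha(\hat E_a,\hat E_b).
\end{equation}
The action is
\begin{multline}\label{act}
I_{SG}=\int d^Dx\,d^n\theta\;\Ber E\,\Big\{
\chi^1\cdots\chi^n\,\det N\;\cL(\hat E_0,\dots,\hat E_{D-1})\\
+\sum_i\Lambda_i\cdot\iota_\nu\cR^i
+\mu^\alpha_\gamma\big({N_\alpha}^\beta\nabla_\beta\chi^\gamma
-\delta_\alpha^\gamma\big)\Big\}.
\end{multline}
Here $\iota_\nu$ is the interior product. The multiplier $\Lambda_i$ is a
graded antisymmetric tensor contracted with all frame components of the form
$\iota_\nu\cR^i$. All the superfields in \p{act} are unconstrained. The action
contains no background structure and is invariant under all
superdiffeomorphisms and local Lorentz transformations. The expression in
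braces is a polynomial of the kind allowed in Theorem 1.

\medskip\noindent{\bf Theorem 2.} {\it (i) The action \p{act} is equivalent to
the component action $\int\cL$. In this statement the $\theta$-components of
superfields count as separate fields, and locality means locality in $x$.

(ii) Its equations of motion are equivalent to the constraints \p{con} on the
whole superspace, together with
\begin{equation}
{N_\alpha}^\beta\nabla_\beta\chi^\gamma=\delta_\alpha^\gamma,\qquad
\nu\wedge\Lambda_i=0
\end{equation}
and an algebraic equation which determines $\mu$. The field $\chi$ and the
remaining components of $\Lambda_i$ are pure gauge.}

\section{Equations of motion}

We prove Theorem 2 by bringing \p{act} to a normal form.

{\it Step 1. The gauge.} The last term of \p{act} is of type $\lambda z$. It
sets $N=(\nabla_\beta\chi^\alpha)^{-1}$, and the equation for $N$ determines
$\mu$. After these two fields are eliminated, $(E^a,\nabla\chi^\alpha)$ is a
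coframe with superdeterminant $\Ber E\,\det N$. The vector fields $\hat E_a$
and $\nu$ are characterized by
\begin{equation}\label{char}
E^b(\hat E_a)=\delta_a^b,\quad\nabla\chi(\hat E_a)=0,\qquad
\iota_\nu E^a=0,\quad\iota_\nu\nabla\chi=\chi .
\end{equation}

Since $\nabla_\beta\chi^\alpha$ is invertible, $(x,\chi)$ are coordinates. In
these coordinates $\nu$ is $\chi^\alpha\partial/\partial\chi^\alpha$ plus terms
which raise the degree in $\chi$. Hence $\nu$ is invertible on functions which
vanish at $\chi=0$. Order by order in $\chi$, we find a unique Lorentz
transformation, trivial at $\chi=0$, after which $\iota_\nu\omega=0$. Then
$\nu(\chi)=\chi$ by \p{char}. In the same way we find unique functions
$x'=x+O(\chi)$ with $\nu(x')=0$. Taking $x'$ and the transformed $\chi$ as
coordinates, we reach the gauge
\begin{equation}\label{gauge}
\chi=\theta,\qquad\theta^\mu{E_\mu}^a=0,\qquad\theta^\mu{\omega_\mu}^{ab}=0 .
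\end{equation}
Conversely, \p{gauge} and \p{char} imply $\nu=\theta^\mu\partial_\mu$. The
parameters of these transformations are determined recursively by the fields,
and the action does not depend on them. So no equation is lost by imposing
\p{gauge}.

In this gauge the factor $\chi^1\cdots\chi^n$ restricts the first term of
\p{act} to $\theta=0$. There the superdeterminant of $(E^a,\nabla\chi)$ is
$\det e^a_m$, where $e^a$ is the pull-back of $E^a$, and
$\hat E_a=e_a^m\partial_m$. The first term is therefore $\int\cL[\varphi_0]$,
where $\varphi_0$ denotes the pull-backs of the forms $\varphi^i$.

{\it Step 2. The change of variables.} Let the weight $w$ count the total
number of $\theta$'s and $d\theta$'s. It is the eigenvalue of the Lie derivative
$d\iota_\nu+\iota_\nu d$. Let $\cK$ be the image of $\iota_\nu$. It consists of
forms of positive weight and is annihilated by $\iota_\nu$. Each of our forms
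has a unique decomposition
\begin{equation}\label{dec}
\varphi=\varphi_0+d\sigma+\varphi',\qquad
\sigma=w^{-1}\iota_\nu\varphi\in\cK,\quad
\varphi'=w^{-1}\iota_\nu d\varphi\in\cK .
\end{equation}
The gauge \p{gauge} says that $\sigma=0$ for $E^a$ and $\omega$. Invertibility
of the supervielbein says that $e^a_m$ and the part of $\sigma^\alpha$ linear
in $\theta$ are invertible. Otherwise $\varphi_0$, $\sigma$ and $\varphi'$ are
arbitrary.

Now consider
\begin{equation}\label{Z}
Z^i\equiv\iota_\nu\cR^i=w\,\varphi'^i+\iota_\nu(\cR^i-d\varphi^i)\in\cK .
\end{equation}
By \p{curv}, every term of the last expression contains a factor
$\iota_\nu\varphi^j=w\sigma^j$. This factor has positive weight and does not
depend on $\varphi'$. The other factors are the forms $\varphi^j$ and the
functions $G$ and $\rho$.

We claim that the parts of $G$ and $\rho$ of weight $k$ involve $\varphi'$ only
up to weight $k$. In the equations \p{char} for $\hat E_a$, the terms of lowest
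weight in $E^b$ and $\nabla\chi$ are $e^b$ and $d\theta+\omega_0\theta$, and
they form a coframe. These equations are therefore solved recursively by a sum
of vector fields which raise the weight by $k=0,1,\dots$. The term number $k$
involves $\varphi'$ only up to weight $k$. Since $d$ preserves the weight, the
claim follows from \p{Grho}, first for $G$ and then for $\rho$.

Thus the part of $Z^i$ of weight $w$ is $w$ times the same part of
$\varphi'^i$, plus a function of $\varphi_0$, $\sigma$ and the parts of
$\varphi'$ of lower weight. The weight is at most $n+3$. Consequently
\begin{equation}\label{change}
(\varphi_0,\sigma,\varphi')\;\longrightarrow\;(\varphi_0,\sigma,Z)
\end{equation}
is an invertible change of variables, local in $x$, and the $Z^i$ are arbitrary
elements of $\cK$. No field equation has been used here.

Absorb $\Ber E$ and the frame into $\Lambda_i$. The second term of \p{act} then
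becomes a nondegenerate pairing of $\theta$-components with constant
coefficients, restricted to $\cK$. Split $\Lambda_i=\lambda_i+\Lambda_i^\perp$,
where $\Lambda_i^\perp$ annihilates $\cK$ and $\lambda_i$ lies in a fixed
complement. We arrive at
\begin{equation}\label{normal}
I_{SG}=\int\cL[\varphi_0]+\sum_i\int d^Dx\;\lambda_iZ^i .
\end{equation}
This expression does not depend on $\sigma$ or $\Lambda^\perp$, which proves
(i). Its equations of motion are $Z^i=0$, $\lambda_i=0$ and the component
equations for $\varphi_0$. The condition $\lambda_i=0$ means that $\Lambda_i$
annihilates the image of $\iota_\nu$, that is, $\nu\wedge\Lambda_i=0$.

{\it Step 3. The constraints.} Suppose first that \p{con} holds. Because
$E^b(\hat E_a)=\delta^b_a$, the functions \p{Grho} coincide with $G$ and $\rho$
in \p{con}. Because $\iota_\nu E^a=0$, we have $Z^i=0$. Finally, $\varphi_0$
solves the component equations by (R2).

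Conversely, let $\varphi$ be a configuration in the gauge \p{gauge} for which
$Z^i=0$ and $\varphi_0$ solves the component equations. By (R2), some solution
$\tilde\varphi$ of \p{con} has the pull-back $\varphi_0$. We show that it can
be transformed into $\varphi$.

On the bundle of Lorentz frames over the superspace, the forms
$(\tilde E^a,\tilde\psi,\tilde\omega)$ make up a coframe. Let $X_\alpha$ be the
vector fields dual to $\tilde\psi^\alpha$. Define a map $\Phi(x,\theta)$ into
this bundle by
\begin{equation}
\theta^\mu\partial_\mu\Phi=(w\sigma^\alpha)\,X_\alpha(\Phi),\qquad
\Phi(x,0)=(x,0,1),
\end{equation}
where $\sigma^\alpha$ is that of $\varphi$ and the last entry is the identity
of $H$. Since $\sigma^\alpha$ has positive weight, this equation is solved
order by order in $\theta$. Since the linear part of $\sigma^\alpha$ is
invertible, $\Phi$ is a superdiffeomorphism combined with a Lorentz
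transformation. Both are trivial at $\theta=0$.

Therefore $\Phi^*\tilde\varphi$ solves \p{con} and has the pull-back
$\varphi_0$. By construction it obeys
\begin{equation}
\iota_\nu E^a=0,\qquad\iota_\nu\omega=0,\qquad
\iota_\nu\psi^\alpha=w\sigma^\alpha .
\end{equation}
A transformation $A\to A+d\xi$ with $\xi\in\cK$ gives its three-form the
prescribed $\sigma$ as well. With $\chi=\theta$, the result is a configuration
in the gauge \p{gauge}. It has the same $\varphi_0$ and $\sigma$ as $\varphi$,
and it has $Z=0$ by the first part of this step. As \p{change} is invertible, it
coincides with $\varphi$. Hence $\varphi$ satisfies all the constraints
\p{con}.

It remains to consider $\chi$. Every gauge symmetry of $\int\cL$, acting on
$\varphi_0$ alone, is a gauge symmetry of \p{normal}. Take one solution of
\p{con} with two different fields $\chi$. By (R3), the corresponding
$\varphi_0$ differ by a gauge transformation of the component theory. The
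remaining variables differ only in $\sigma$ and $\Lambda^\perp$, which are pure
gauge. So the two configurations are gauge equivalent, and Theorem 2 is proved.

\medskip
Applying Theorem 1 to \p{act}, we obtain the answer to the question of
\cite{P}.

\medskip\noindent{\bf Corollary.} {\it For $(D,n)=(11,32)$ and $(4,4)$ there is
a Lorentz invariant polynomial $F(\Omega,C)$ with constant coefficients such
that $I[F]$ is equivalent to the action of supergravity. Its only fields are
parameters of the superdiffeomorphism group. Up to auxiliary and pure gauge
fields, its solutions are exactly the superspace geometries \p{con}.}

\section{Conclusions}

The higher parameters of the superdiffeomorphism group are unconstrained
one-forms. They can carry matter fields and Lagrange multipliers in every
representation of the Lorentz group, and this makes the invariants \p{inv}
complete among polynomial covariant actions. Supergravity in four and in eleven
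dimensions is described by such an invariant. As was expected in \cite{P}, its
coefficients contain the $\Gamma$-matrices, which reduce the tangent gauge
group to the Lorentz group.

The action \p{act} does not conflict with the counting arguments against
auxiliary fields for maximal supersymmetry \cite{SR}. In flat superspace one
has, for instance, $\chi=\theta$. A rigid supersymmetry preserves this solution
only when combined with the gauge transformations inherited from $\int\cL$,
whose algebra closes on shell. Thus we obtain an unconstrained and generally
covariant variational principle in the superspace, but not an off-shell linear
representation of supersymmetry.

The polynomial $F$ given by our construction has high degree and many pure
gauge fields, and we have not tried to minimize it. Theorem 1 does not cover
spinor representations which are not self-dual, such as the chiral ones in six
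and ten dimensions.

\end{document}
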